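\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Algorithm}{Algorithm}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PT}{\mathcal{P}_{\mathbb{T}}}
\newcommand{\PTo}{\mathcal{P}_{\mathbb{T}^0}}
\newcommand{\dmax}{\overline{d}}
\newcommand{\rmax}{\overline{r}}
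\newcommand{\rmin}{\underline{r}}
\newcommand{\lam}{\lambda_{\min}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tF}{\mathrm{F}}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\en}{\varepsilon_{n}}
\newcommand{\es}{\varepsilon_{\mathrm{snr}}}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{Statistical Inference in Tensor Completion:\\
A Short Proof of Asymptotic Normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the central limit theorem of Ma and Xia for
linear forms in noisy Tucker tensor completion. Their estimator debiases an
independent warm start and then takes one power iteration. We show that, for a
tensor of order $m$, each entry of its error is given by an exact formula with
$m+1$ terms, and that this formula has the same shape as the projection onto the
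tangent space. The theorem follows by comparing the two term by term. The only
probabilistic tools are the scalar Bernstein and Berry--Esseen inequalities. The
argument covers all orders, dimensions and ranks, as well as the studentized
statistic, and it removes the condition number from the hypotheses and the
bounds. An example shows that our leading error term is sharp for matrices, and
that the original bound needs its initialization constant to grow with the rank.
\end{abstract}

\section{Introduction}

\subsection{Background on linear forms in tensor completion}

Tensor completion is the problem of estimating a low-rank array
$\cT\in\R^{d_1\times\cdots\times d_m}$ from a few noisy entries. Often the
quantity of interest is a linear form $\ip{\cT}{\cI}$, such as one entry, a
difference of two entries, or a sum over a group. One then wants a confidence
interval, which requires the distribution of the estimation error.

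\citet{MX} obtained this distribution for tensors of low Tucker rank. They
correct the bias of an initial estimate and return to low rank by one power
iteration. Their main theorem (Theorem~2 of their paper, with a studentized
version in Theorem~3) states that the resulting estimate of $\ip{\cT}{\cI}$ is
approximately normal, with variance proportional to the squared norm of the
projection of $\cI$ onto the tangent space at $\cT$. When the initial estimate is
independent of the data, the result holds at nearly the smallest possible sample
size and signal-to-noise ratio (SNR).

The difficulty is that the estimated subspaces depend nonlinearly on the noise
and are then applied to that same noise. The original proof expands each spectral
projector in an infinite series, estimates the terms in several norms using
matrix concentration, and treats the remaining dependence by covering the set of
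incoherent subspaces. We show that none of these steps is needed.

\subsection{Our contributions}

First, we replace the series by an identity. The new mode-$j$ subspace is the
column space of the debiased unfolding multiplied by its leading right singular
vectors. After a change of basis, the signal part of this product is exactly the
true left factor. One telescoping sum then gives the formula \eqref{eq:exact} for
every entry of the error. Only first-order perturbation bounds are needed to
compare it with the tangent projection.

Second, we replace matrix concentration and covering arguments by one scalar tail
bound. The only term that needs a uniform estimate is the noise tensor evaluated
at $m$ data-dependent vectors. These vectors have small entries, and a
multilinear form on a product of cubes is largest at a vertex. A union bound over
sign vectors therefore suffices.

Finally, the shorter proof gives a stronger result. The condition number does not
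appear, the sample size requirement is smaller, and the SNR term depends more
mildly on the order and the incoherence. Corollary~\ref{cor:MX} recovers the two
theorems of Ma and Xia in their original form. One point needs care. Their
initialization constant $C_1$ is a large number that may depend on the ranks, and
for the first term of their Theorem~2 we need $C_1\log\dmax\ge\sqrt{\rmax}$,
where $\dmax$ and $\rmax$ are the largest dimension and rank.
Proposition~\ref{prop:example} shows that their bound is false without a
requirement of this order. Our own theorems do not need it.

\subsection{Related literature}

The estimator, the assumptions, and the identification of the leading term and
its variance are due to \citet{MX}. They extend the matrix results of
\citet{XY}, and both papers use the spectral series of \citet{Xia}. Series of
this kind also underlie the later work of \citet{XCH} on tensor regression and
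tensor PCA and of \citet{SLC} on low-tubal-rank completion. Entrywise inference
by leave-one-out analysis was developed by \citet{CFMY} for matrices and by
\citet{CPC} for CP tensors. Inference for power iterations on fully observed
tensors is studied by \citet{XZZ} and \citet{AZ}. \citet{LSS} analyze a different
estimator, built from the efficient influence function, for pairwise comparisons
and related completion models. We know of no other proof of the theorem
considered here.

Our tools are classical. Writing a perturbed subspace as a graph over the true
one goes back at least to \citet{Stewart}. The change of basis we use resembles
the one in the analysis of randomized range finders by \citet{HMT}, and our angle
bound is a simple case of the theorem of \citet{Wedin}. The norm $\norm{\cdot}_\square$
below is a version of the cut norm of \citet{FK}. It is dual to the atomic norm
that \citet{GPY} use for tensor completion, where rank-one sign tensors play the
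same role as here. Restricting a tensor norm to test vectors with small entries
also appears in \citet{YZ}. Our contribution is the identity \eqref{eq:exact} and
the reduction of the theorem to these tools.

\section{Noisy Tensor Completion under the Tucker Model}

\subsection{Preliminaries and notation}

Let $\cT\in\R^{d_1\times\cdots\times d_m}$, $m\ge2$, have multilinear rank
$(r_1,\dots,r_m)$. We observe
\[
Y_i=\ip{\cT}{\cX_i}+\xi_i,\qquad i=1,\dots,n,
\]
where the $\cX_i$ are indicators of independent, uniformly chosen entries. The
$\xi_i$ are i.i.d.\ and independent of the $\cX_i$, with mean zero, variance
$\sigma^2$, and $\E\exp(c_\xi\xi_i^2/\sigma^2)\le2$ for a fixed $c_\xi>0$. All
unspecified constants, including those hidden by $\lesssim$, depend on $c_\xi$
only.

Put $d^*=\prod_jd_j$, $d_{-j}=d^*/d_j$ and $\dmax=\max_jd_j\ge2$. Define $r^*$,
$r_{-j}$, $\rmax$ likewise, and $\rmin=\min_jr_j$. We abbreviate
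\[
L=\log\dmax,\qquad q=r^*/\rmin,\qquad s=\sigma\sqrt{d^*/n},
\]
and note that $r_j\le r_{-j}\le q$. As in \citet{MX}, we assume
$n\le\dmax^{4m}$. This serves only to absorb failure probabilities of order
$\dmax^{-3m}$ into the error bounds.

The mode-$j$ unfolding of a tensor $\cA$ is
$A_j=\cM_j(\cA)\in\R^{d_j\times d_{-j}}$. We also regard $\cA$ as a multilinear
form,
\[
\cA(x_1,\dots,x_m)=\ip{\cA}{x_1\circ\cdots\circ x_m}=x_j^\top A_jx_{-j},
\qquad x_{-j}=\otimes_{k\ne j}x_k,
\]
with Kronecker factors ordered as in the unfolding. Set
\[
\norm{\cA}_\square=\max\{|\cA(x_1,\dots,x_m)|:\ \norm{x_j}_\infty\le1
\text{ for all }j\}.
\]
By multilinearity, the maximum is attained at sign vectors. The norms
$\norm{\cdot}_1$, $\norm{\cdot}_\tF$ and $\norm{\cdot}_\infty$ are entrywise,
$\norm{\cdot}$ is the Euclidean or spectral norm, and $\norm{\cdot}_{2,\infty}$ is
the largest Euclidean norm of a row. For a projection $P$ we write
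$P^\perp=\Id-P$. For a random variable $X$ we write
$\dK(X)=\sup_t|\bbP(X\le t)-\Phi(t)|$, where $\Phi$ is the standard normal
distribution function.

\subsection{The tangent space}

Let $T_j=U_j\Lambda_jV_j^\top$ be the compact SVD of the mode-$j$ unfolding of
$\cT$, and put $P_j=U_jU_j^\top$ and $Q_j=V_jV_j^\top$. Let $\lam$ be the smallest
diagonal entry of $\Lambda_1,\dots,\Lambda_m$. The orthogonal projection onto the
tangent space $\mathbb T$ of the Tucker manifold at $\cT$ is \citep{KL}
\begin{equation}\label{eq:PT}
\PT\cA=\cA\times_1P_1\cdots\times_mP_m+\sum_{j=1}^m\cM_j^{-1}(P_j^\perp A_jQ_j).
\end{equation}
The columns of $V_j$ lie in the column space of $\otimes_{k\ne j}U_k$, so the
$m+1$ summands are projections onto mutually orthogonal subspaces.

\subsection{Assumptions}

We use the two assumptions of \citet{MX}.

\begin{Assumption}[Incoherence]\label{asm:inc}
$\norm{U_j}_{2,\infty}\le\sqrt{\mu r_j/d_j}$ for every $j$.
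\end{Assumption}

\begin{Assumption}[Alignment]\label{asm:align}
$\cI\neq0$ and $\norm{\PT\cI}_\tF\ge\alpha_I\sqrt{\dmax/d^*}\,\norm{\cI}_\tF$ for
some $\alpha_I>0$.
\end{Assumption}

Necessarily $\mu\ge1$. We write $\gamma=\norm{\cI}_1/(\alpha_I\norm{\cI}_\tF)$.

\section{Methodology: Debiasing and One Power Iteration}

\subsection{Warm initialization and the estimator}

Let $\cT^0$ be an initial estimate of multilinear rank $(r_1,\dots,r_m)$, with
orthonormal factors $U_j^0\in\R^{d_j\times r_j}$. We call it a \emph{warm start}
if, with probability at least $1-\dmax^{-3m}$,
\begin{equation}\label{eq:init}
\norm{\cT^0-\cT}_\infty\le C_1\sigma\sqrt{\dmax L/n}.
\end{equation}
Put $R_j=\otimes_{k\ne j}U_k^0$ and $S_j=R_jR_j^\top$.

\begin{Algorithm}[\citealp{MX}]\label{alg}\leavevmode
\begin{enumerate}
\item Form $\widetilde\cT=\cT^0+\frac{d^*}{n}\sum_{i=1}^n
(Y_i-\ip{\cT^0}{\cX_i})\,\cX_i$.
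\item For each $j$, let $\wh U_j$ consist of the leading $r_j$ left singular
vectors of $\widetilde T_jR_j$, and put $\wh P_j=\wh U_j\wh U_j^\top$.
\item Return $\wh\cT=\widetilde\cT\times_1\wh P_1\cdots\times_m\wh P_m$.
\end{enumerate}
\end{Algorithm}

Throughout, $\cD=\cT^0-\cT$ and $\cZ=\widetilde\cT-\cT$.

\subsection{Inference with an independent initialization}

Let $\wh\sigma^2=n^{-1}\sum_i(Y_i-\ip{\cT^0}{\cX_i})^2$, and let $\mathbb T^0$ be
the tangent space at $\cT^0$. The two test statistics are
\[
W=\frac{\ip{\wh\cT-\cT}{\cI}}{\sigma\norm{\PT\cI}_\tF\sqrt{d^*/n}},
\qquad
\wh W=\frac{\ip{\wh\cT-\cT}{\cI}}{\wh\sigma\norm{\PTo\cI}_\tF\sqrt{d^*/n}}.
\]
Their distance from normality is governed by
\[
\en=\sqrt{\frac{m\mu^{m-1}q\,\dmax}{n}},\qquad
\es=\gamma\,m^2\mu^m\sqrt{r^*}\,(C_1^2+mq)\,\frac{s\sqrt{\dmax}\,L}{\lam}.
\]

\begin{Theorem}[Asymptotic normality]\label{thm:main}
Let Assumptions~\ref{asm:inc} and~\ref{asm:align} hold, let $\cT^0$ be a warm
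start independent of the data, and suppose that
\begin{equation}\label{eq:n}
n\ge(C_1^2+m\mu^{m-1}q)\,\dmax L.
\end{equation}
Then
\[
\dK(W)\lesssim\en+\frac{C_1^2\dmax L}{n}+\es.
\]
\end{Theorem}

\begin{Theorem}[Studentized statistic]\label{thm:stud}
Under the same hypotheses,
\[
\dK(\wh W)\lesssim\en+C_1\sqrt{\frac{\dmax L}{n}}+\es.
\]
\end{Theorem}

There is no separate SNR hypothesis, because the bounds are trivial unless $\es$
is small. To compare with \citet{MX}, let $\kappa_0\ge1$ bound the condition
number of $\cT$, and put
\[
\mathsf B=\frac{C_1^2\sigma}{\lam}\,
\frac{\norm{\cI}_1}{\alpha_I\norm{\cI}_\tF}
\sqrt{\frac{m^4(2\mu)^{3m}(r^*)^3\,\dmax d^*L^2}{\rmin^2\,n}}.
\]

\begin{Corollary}[Theorems 2 and 3 of \citealp{MX}]\label{cor:MX}
Let Assumptions~\ref{asm:inc} and~\ref{asm:align} hold, let $\cT^0$ be a warm
start independent of the data with $C_1\ge1$, and suppose that
$n\ge C_1^2m^2(2\mu)^{m-1}r^*\dmax L^2$. If $C_1L\ge\sqrt{\rmax}$, then
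\begin{equation}\label{eq:MX2}
\dK(W)\lesssim
C_1\sqrt{\frac{m^2(2\mu)^{m-1}r^*\dmax L^2}{\rmax\,\rmin\,n}}+\mathsf B.
\end{equation}
For every $C_1\ge1$,
\begin{equation}\label{eq:MX3}
\dK(\wh W)\lesssim
C_1\sqrt{\frac{m^2\mu^m\rmin\,r^*\dmax L^2}{n}}+\kappa_0\sqrt m\,\mathsf B.
\end{equation}
\end{Corollary}

Ma and Xia assume in addition that $\kappa_0\mathsf B$, respectively
$\kappa_0\sqrt m\,\mathsf B$, is below a small constant. The requirement
$C_1L\ge\sqrt{\rmax}$ is consistent with their convention that $C_1$ is large and
may depend on the ranks. The next result shows that it cannot be dropped.

\begin{Proposition}[Sharpness of $\en$]\label{prop:example}
Let $m=2$, $d_1=d_2=d$ and $r_1=r_2=r$, where $r$ divides $d$, and let $n\ge rd$.
There are instances with $\mu=\kappa_0=\sigma=\alpha_I=1$, $\cT^0=\cT$, a fixed
$\cI$, and arbitrary $\lam$, for which
\[
\liminf_{\lam\to\infty}\dK(W)\ge\tfrac3{40}\sqrt{rd/n}.
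\]
\end{Proposition}

\begin{Remark}
In these instances the right side of \eqref{eq:MX2} tends to $C_1L\sqrt{8d/n}$.
So \eqref{eq:MX2} forces $C_1L\gtrsim\sqrt r$. For example, it fails when $C_1$ is
fixed, $r=\sqrt d$, $n=d^4$, and $d$ and $\lam$ are large. The term $\en$ also
arises in the Berry--Esseen step of the original proof, where it is then absorbed
into the first term of \eqref{eq:MX2}.
\end{Remark}

\subsection{An entrywise linearization}

Both theorems rest on a deterministic statement about steps 2 and 3 of
Algorithm~\ref{alg}. In it, $\cZ$ may be any tensor and $\widetilde\cT=\cT+\cZ$.

\begin{Proposition}[Linearization]\label{prop:lin}
There is an absolute constant $c_0>0$ with the following property. Let
Assumption~\ref{asm:inc} hold. For $\tau>0$, put $\eta=\tau/\lam$ and define the
block matrix $B_j=[\,R_j,\ \eta^{-1}S_j^\perp V_j\,]$. Suppose that
\begin{itemize}
\item[\rm(a)] $m\sqrt{\rmin}\,\eta\le c_0$;
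\item[\rm(b)] $\norm{\cD}_\infty\le\tau/\sqrt{d^*}$;
\item[\rm(c)] $\norm{Z_jB_j}_{2,\infty}$ and $\norm{P_j^\perp Z_jB_j}_{2,\infty}$
are at most $\tau/\sqrt{d_j}$, for every $j$;
\item[\rm(d)] $\norm{\cZ}_\square\le\tau\sqrt{d^*/q}$.
\end{itemize}
Then
\[
\norm{\wh\cT-\cT-\PT\cZ}_\infty\lesssim
m^2\mu^m\sqrt{\frac{r^*}{d^*}}\;\frac{\tau^2}{\lam}.
\]
\end{Proposition}

The matrix $B_j$ depends only on $\cT$ and $\cT^0$. For an independent start,
(c) therefore concerns fixed linear functionals of $\cZ$.

To see why the proposition holds, fix an entry and write its indicator as
$\cE=e_1\circ\cdots\circ e_m$, where $e_j$ is a standard basis vector of
$\R^{d_j}$. Put $u_j=P_je_j$ and $\wh u_j=\wh P_je_j$. Let $w_j$ be the Kronecker
product of the $\wh u_k$ for $k<j$ and the $u_k$ for $k>j$. Since
$Q_je_{-j}=Q_ju_{-j}$, formula \eqref{eq:PT} reads
\begin{equation}\label{eq:linear}
\ip{\PT\cZ}{\cE}=\cZ(u_1,\dots,u_m)
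+\sum_{j=1}^m(e_j-u_j)^\top Z_jV_jV_j^\top u_{-j}.
\end{equation}
We will construct matrices $K_j$ close to $V_j$ for which, with no remainder,
\begin{equation}\label{eq:exact}
\ip{\wh\cT-\cT}{\cE}=\cZ(\wh u_1,\dots,\wh u_m)
+\sum_{j=1}^m(e_j-\wh u_j)^\top Z_jK_jV_j^\top w_j.
\end{equation}
The proposition follows by subtracting the two formulas.

\section{Further Discussion}

The condition number disappears because $\Lambda_j$ cancels from
\eqref{eq:exact}. Everywhere else, the singular values enter only through the
lower bound $\lam$. The constant $C_1$ of a particular initialization method may
of course still depend on the condition number.

We have treated the main theorem of \citet{MX} and its studentized form. Their
lower bound and their extensions to dependent initializations and
heteroskedastic noise are separate results, which we have not reproved.
Proposition~\ref{prop:lin} uses no independence, so it may help with those
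extensions. One would have to verify (c) and (d) and analyze $\ip{\cZ}{\PT\cI}$ in
each setting.

\appendix

\section{Proofs of Main Results}

\subsection{Preliminaries for the proofs}

We use freely that $\norm{AB}_{2,\infty}\le\norm{A}_{2,\infty}\norm{B}$, that
$\norm{A}\le\sqrt d\,\norm{A}_{2,\infty}$ if $A$ has $d$ rows, and that
$\norm{UU^\top}_{2,\infty}=\norm{U}_{2,\infty}$ if $U$ has orthonormal columns.
The constant $c_0$ is chosen so small that (a) gives $\eta\le1/16$ and
$(1+C\eta)^m\le2$ for each of the finitely many absolute constants $C$ below.

Put $\nu_j=\norm{U_j}_{2,\infty}$, $\nu=\prod_j\nu_j$ and $\nu_{-j}=\nu/\nu_j$. The
squared row norms of $U_j$ sum to $r_j$, and $V_j$ is $\otimes_{k\ne j}U_k$ times
a matrix with orthonormal columns. With Assumption~\ref{asm:inc}, this gives
\begin{equation}\label{eq:nu}
\sqrt{\frac{r_j}{d_j}}\le\nu_j\le1,\qquad
\norm{V_j}_{2,\infty}\le\nu_{-j},\qquad
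\nu^2\le\frac{\mu^mr^*}{d^*},\qquad
\nu_{-j}^2\le\frac{\mu^{m-1}q\,\dmax}{d^*}.
\end{equation}
Note also that $\norm{u_j}\le\nu_j$ and $\norm{u_j}_\infty\le\nu_j^2$.

\begin{Lemma}[Perturbing a column space]\label{lem:span}
Let $U\in\R^{d\times r}$ have orthonormal columns and $\norm{U}_{2,\infty}\le\rho$.
Let $\norm{G}_{2,\infty}\le\epsilon/\sqrt d$ with $\epsilon\le1/4$. Then $U+G$ has
rank $r$, and the orthogonal projection $P'$ onto its column space satisfies
\[
\norm{P'-UU^\top}_{2,\infty}\lesssim\epsilon\rho.
\]
If $U^\top G=0$, then also
$\norm{P'-UU^\top}_\infty\lesssim\epsilon^2\rho^2+\epsilon\rho/\sqrt d$.
\end{Lemma}

\begin{proof}
Put $M=U+G$. Since $\norm{G}\le\epsilon$ and $\rho\ge d^{-1/2}$, we have
$\norm{M}\le2$, $\norm{M}_{2,\infty}\le2\rho$, and
$\norm{M^\top M-\Id}\le2\norm{U^\top G}+\epsilon^2\le9/16$. Hence
$N=(M^\top M)^{-1}-\Id$ exists, with
$\norm{N}\lesssim\norm{U^\top G}+\epsilon^2\lesssim\epsilon$. Both bounds now
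follow from
\[
P'-UU^\top=MNM^\top+GM^\top+UG^\top.\qedhere
\]
\end{proof}

Let $P_j^0$ and $Q_j^0$ be the projections onto the column and row spaces of
$T_j^0$. The rows of $T_j^0$ lie in the column space of $R_j$, so
\begin{equation}\label{eq:rows}
T_j^0S_j^\perp=0,\qquad\text{that is,}\qquad T_jS_j^\perp=-D_jS_j^\perp.
\end{equation}

\begin{Lemma}[The initialization]\label{lem:init}
Under {\rm(a)} and {\rm(b)},
\[
\norm{P_j^0-P_j}_{2,\infty}\lesssim\eta\nu_j,\qquad
\norm{Q_j^0-Q_j}_{2,\infty}\lesssim\eta\nu_{-j},
\]
and every column $b$ of $B_j$ satisfies $\norm{b}\le1$ and
$\norm{b}_\infty\le3\nu_{-j}$.
\end{Lemma}

\begin{proof}
We have $T_j^0V_j\Lambda_j^{-1}=U_j+G$ and $(T_j^0)^\top U_j\Lambda_j^{-1}=V_j+G'$,
where $G=D_jV_j\Lambda_j^{-1}$ and $G'=D_j^\top U_j\Lambda_j^{-1}$. By (b),
$\norm{G}_{2,\infty}\le\eta/\sqrt{d_j}$ and
$\norm{G'}_{2,\infty}\le\eta/\sqrt{d_{-j}}$. By Lemma~\ref{lem:span}, $U_j+G$ and
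$V_j+G'$ have rank $r_j$. They therefore span the column and row spaces of
$T_j^0$, and the same lemma gives the first two bounds.

It follows that $\norm{R_j}_{2,\infty}\le(1+C\eta)^m\nu_{-j}\le2\nu_{-j}$, which
settles the columns of $R_j$. By \eqref{eq:rows}, $S_j^\perp V_j=-S_j^\perp G'$. So
each remaining column of $B_j$ has the form $S_j^\perp y$ with
$\norm{y}_\infty\le d_{-j}^{-1/2}\le\nu_{-j}$. Then $\norm{y}\le1$, and
$\norm{S_j^\perp y}_\infty\le\norm{y}_\infty+\norm{S_j}_{2,\infty}\le3\nu_{-j}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lin}}

\paragraph{Step 1: a basis for the new subspace.}
The matrix $\widetilde T_jS_j=(\widetilde T_jR_j)R_j^\top$ has the same left
singular vectors as $\widetilde T_jR_j$. By \eqref{eq:rows},
\[
\widetilde T_jS_j=T_j+E_j,\qquad E_j=Z_jS_j+D_jS_j^\perp,
\]
and $\norm{E_j}\le2\tau$ by (b) and (c). Let $\wh\Sigma_j$ and $\wh V_j$ contain
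the leading $r_j$ singular values and right singular vectors of $T_j+E_j$. By
Weyl's inequality, these singular values are at least $\lam/2$ and the others are
at most $2\tau<\lam/2$. We have $S_j\wh V_j=\wh V_j$ and
$\widetilde T_j\wh V_j=\wh U_j\wh\Sigma_j$. Since $T_jQ_j^\perp=0$,
\[
\norm{Q_j^\perp\wh V_j}
=\norm{Q_j^\perp E_j^\top\wh U_j\wh\Sigma_j^{-1}}\le4\eta.
\]
Hence $V_j^\top\wh V_j$ has an inverse of norm at most $2$. Define
\[
K_j=\wh V_j(V_j^\top\wh V_j)^{-1}.
\]
Then $V_j^\top K_j=\Id$, $\norm{K_j}\le2$, and
$\norm{K_j-V_j}=\norm{Q_j^\perp K_j}\le8\eta$. Computing $\widetilde T_jK_j$ in two
ways gives
\begin{equation}\label{eq:basis}
\wh U_j\wh\Sigma_j(V_j^\top\wh V_j)^{-1}=U_j\Lambda_j+Z_jK_j.
\end{equation}

Because $S_jK_j=K_j$, we can write
\[
K_j=B_j\begin{bmatrix}R_j^\top K_j\\0\end{bmatrix},\qquad
K_j-V_j=B_j\begin{bmatrix}R_j^\top(K_j-V_j)\\-\eta\,\Id\end{bmatrix}.
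\]
So (c) yields
\begin{equation}\label{eq:ZK}
\norm{Z_jK_j}\le2\tau,\qquad
\norm{P_j^\perp Z_jK_j}_{2,\infty}\le\frac{2\tau}{\sqrt{d_j}},\qquad
\norm{P_j^\perp Z_j(K_j-V_j)}_{2,\infty}\le\frac{9\eta\tau}{\sqrt{d_j}}.
\end{equation}

\paragraph{Step 2: the identity.}
Multiply \eqref{eq:basis} by $\wh P_j^\perp$ on the left and by $V_j^\top$ on the
right. The left side vanishes, so
\[
(\wh P_j-P_j)T_j=-\wh P_j^\perp T_j=\wh P_j^\perp Z_jK_jV_j^\top.
\]
Now $\ip{\wh\cT}{\cE}=\cZ(\wh u_1,\dots,\wh u_m)+\cT(\wh u_1,\dots,\wh u_m)$ and
$\ip{\cT}{\cE}=\cT(u_1,\dots,u_m)$. Changing one argument at a time,
\[
\cT(\wh u_1,\dots,\wh u_m)-\cT(u_1,\dots,u_m)
=\sum_je_j^\top(\wh P_j-P_j)T_jw_j
=\sum_j(e_j-\wh u_j)^\top Z_jK_jV_j^\top w_j.
\]
This proves \eqref{eq:exact}.

\paragraph{Step 3: $\wh u_j$ is close to $u_j$.}
Put $F=Z_jK_j\Lambda_j^{-1}$, so that $\norm{F}\le2\eta$. By \eqref{eq:basis}, the
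column space of $\wh U_j$ is that of $U_j+F$, and hence that of
\[
(U_j+F)(\Id+U_j^\top F)^{-1}=U_j+G,\qquad G=P_j^\perp F(\Id+U_j^\top F)^{-1}.
\]
Here $U_j^\top G=0$, and $\norm{G}_{2,\infty}\le4\eta/\sqrt{d_j}$ by
\eqref{eq:ZK}. Apply Lemma~\ref{lem:span}, using
$d_j^{-1/2}\le\nu_j/\sqrt{\rmin}$ and $\eta\le1/\sqrt{\rmin}$. We obtain
\begin{equation}\label{eq:u}
\norm{\wh u_j-u_j}\lesssim\eta\nu_j,\qquad
\norm{\wh u_j-u_j}_\infty\lesssim\eta\nu_j^2/\sqrt{\rmin}.
\end{equation}
In particular $\norm{w_j}\le2\nu_{-j}$. Changing one factor at a time gives
$\norm{w_j-u_{-j}}\lesssim m\eta\nu_{-j}$.

\paragraph{Step 4: subtracting \eqref{eq:linear} from \eqref{eq:exact}.}
For the first terms, change one argument at a time and use \eqref{eq:u}, (d), and
$q\,\rmin=r^*$:
\[
|\cZ(\wh u_1,\dots,\wh u_m)-\cZ(u_1,\dots,u_m)|
\lesssim\norm{\cZ}_\square\,\frac{m\eta\nu^2}{\sqrt{\rmin}}
\le m\eta\tau\nu^2\sqrt{\frac{d^*}{r^*}}
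\le m\mu^{m/2}\eta\tau\nu.
\]
The $j$th summands differ by
\[
(u_j-\wh u_j)^\top Z_jK_jV_j^\top w_j
+e_j^\top P_j^\perp Z_jK_jV_j^\top(w_j-u_{-j})
+e_j^\top P_j^\perp Z_j(K_j-V_j)V_j^\top u_{-j}.
\]
By \eqref{eq:ZK} and Step 3, this is at most a constant times
\[
\eta\nu_j\cdot\tau\cdot\nu_{-j}
+\frac{\tau}{\sqrt{d_j}}\cdot m\eta\nu_{-j}
+\frac{\eta\tau}{\sqrt{d_j}}\cdot\nu_{-j}
\lesssim m\eta\tau\nu
\]
in absolute value. Summing over $j$, the total difference is
$\lesssim m^2\mu^{m/2}\eta\tau\nu$. The bound on $\nu$ in \eqref{eq:nu} completes
the proof.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Condition on an initialization that satisfies \eqref{eq:init}. The data keep their
distribution, and removing the conditioning at the end costs $\dmax^{-3m}$. By
\eqref{eq:n}, $\norm{\cD}_\infty\le\sigma$. Take
\[
\tau=C_0\,s\sqrt{(C_1^2+mq)\,\dmax L},\qquad\eta=\tau/\lam,
\]
with a large constant $C_0\ge1$. Then (b) holds. Write $h=\norm{\PT\cI}_\tF$.

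\paragraph{Step 1: condition (a).}
For every entry, \eqref{eq:PT} gives
\begin{equation}\label{eq:PE}
\PT\cE=u_1\circ\cdots\circ u_m
+\sum_j\cM_j^{-1}\big((e_j-u_j)(Q_je_{-j})^\top\big).
\end{equation}
The summands are orthogonal. By \eqref{eq:nu},
\[
\norm{\PT\cE}_\tF^2\le\nu^2+\sum_j\nu_{-j}^2
\le\beta^2:=\frac{2m\mu^{m-1}q\,\dmax}{d^*}.
\]
Using $\ip{\PT\cI}{\cE}=\ip{\PT\cI}{\PT\cE}$, the triangle inequality, and
Assumption~\ref{asm:align}, we get
\begin{equation}\label{eq:h}
\norm{\PT\cI}_\infty\le\beta h,\qquad
\frac1\beta\le\frac{\norm{\cI}_1}{h}\le\gamma\sqrt{\frac{d^*}{\dmax}}.
\end{equation}
In particular $\gamma\ge(2m\mu^{m-1}q)^{-1/2}$. Since $(C_1^2+mq)L\ge1$, it
follows that
\begin{equation}\label{eq:eta}
m\sqrt{\rmin}\,\eta\le\gamma m^2\mu^m\sqrt{r^*}\,\eta\le C_0\,\es.
\end{equation}
If $\es>c_0/C_0$, both theorems are trivial. We may therefore assume (a).

\paragraph{Step 2: conditions (c) and (d).}
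For a fixed tensor $\cH$, the definition of $\widetilde\cT$ gives
\begin{equation}\label{eq:sum}
\ip{\cZ}{\cH}=\frac{d^*}{n}\sum_{i=1}^n(\zeta_i-\E\zeta_i),\qquad
\zeta_i=(\xi_i-\ip{\cD}{\cX_i})\ip{\cH}{\cX_i}.
\end{equation}
The $\zeta_i$ are i.i.d., and for all integers $p\ge2$,
\begin{equation}\label{eq:mom}
\E|\zeta_i|^p\le p!\,(C\sigma)^p\,\norm{\cH}_\infty^{p-2}\norm{\cH}_\tF^2/d^*.
\end{equation}
By Bernstein's inequality (Lemma~\ref{lem:tools}), with probability at least
$1-2e^{-t}$,
\begin{equation}\label{eq:tail}
|\ip{\cZ}{\cH}|\lesssim
s\Big(\norm{\cH}_\tF\sqrt t+\norm{\cH}_\infty\,t\sqrt{d^*/n}\Big).
\end{equation}

Each entry of $Z_jB_j$ or $P_j^\perp Z_jB_j$ equals $\ip{\cZ}{\cH}$ for
$\cH=\cM_j^{-1}(xb^\top)$, where $\norm{x}\le1$ and $b$ is a column of $B_j$. By
Lemma~\ref{lem:init}, $\norm{\cH}_\tF\le1$ and $\norm{\cH}_\infty\le3\nu_{-j}$. By
\eqref{eq:nu} and \eqref{eq:n}, $\nu_{-j}\sqrt{d^*/n}\le(mL)^{-1/2}$. There are at
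most $4md^*\le4\dmax^{2m}$ such entries in all. Take $t=5mL$ in \eqref{eq:tail}.
With probability at least $1-8\dmax^{-3m}$, every entry is $\lesssim s\sqrt{mL}$.
A row has at most $2q$ entries, so (c) holds if $C_0$ is large.

Next let $\cH$ range over the outer products of $m$ sign vectors. There are at most
$e^{m\dmax}$ of them, each with $\norm{\cH}_\tF=\sqrt{d^*}$ and
$\norm{\cH}_\infty=1$. Take $t=4m\dmax$, and note that $t\lesssim n$ by
\eqref{eq:n}. With probability at least $1-2\dmax^{-3m}$, we get
$\norm{\cZ}_\square\lesssim s\sqrt{d^*m\dmax}$. So (d) holds if $C_0$ is large.

\paragraph{Step 3: normal approximation.}
Write
\[
W=\frac{\ip{\cZ}{\PT\cI}}{sh}+\rho,\qquad
\rho=\frac{\ip{\wh\cT-\cT-\PT\cZ}{\cI}}{sh}.
\]
By Proposition~\ref{prop:lin} and \eqref{eq:h}, with probability at least
$1-10\dmax^{-3m}$,
\[
|\rho|\lesssim\frac{\norm{\cI}_1}{sh}\,m^2\mu^m\sqrt{\frac{r^*}{d^*}}\,
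\frac{\tau^2}{\lam}\lesssim\es.
\]
Now use \eqref{eq:sum} with $\cH=\PT\cI$. Since $\xi_i$ is centered and independent
of $\cX_i$,
\[
\operatorname{Var}\zeta_i=\theta^2\,\frac{\sigma^2h^2}{d^*},\qquad
1\le\theta^2\le1+\frac{\norm{\cD}_\infty^2}{\sigma^2}\le1+\frac{C_1^2\dmax L}{n}.
\]
Thus $W=\theta X+\rho$, where $X$ is the standardized sum of the $\zeta_i$. By
\eqref{eq:mom} and \eqref{eq:h},
$\E|\zeta_i-\E\zeta_i|^3\lesssim\sigma^3\beta h^3/d^*$. The Berry--Esseen
inequality gives $\dK(X)\lesssim\beta\sqrt{d^*/n}=\sqrt2\,\en$. The theorem follows
from Lemma~\ref{lem:smooth}, since $\dmax^{-3m}\le n^{-1/2}\le\en$.\qed

\subsection{Proof of Theorem~\ref{thm:stud}}

We keep the conditioning and notation of the preceding proof, and again assume (a).
Formula \eqref{eq:PE} holds for $\PTo\cE$ with $P_j^0$ and $Q_j^0$ in place of
$P_j$ and $Q_j$. By Lemma~\ref{lem:init}, the first term then changes by
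$\lesssim m\eta\nu$ in Frobenius norm, and the $j$th summand by
$\lesssim\eta\nu_{-j}$. Hence, by \eqref{eq:nu}, \eqref{eq:h} and \eqref{eq:eta},
\[
\bigg|\frac{\norm{\PTo\cI}_\tF}{h}-1\bigg|
\lesssim\frac{\norm{\cI}_1}{h}\,m\eta\max_j\nu_{-j}
\le\gamma m\eta\sqrt{\mu^{m-1}q}\lesssim\es.
\]
Put $\bar\sigma^2=n^{-1}\sum_i\xi_i^2$. The triangle inequality in $\R^n$ gives
$|\wh\sigma-\bar\sigma|\le\norm{\cD}_\infty\le C_1\sigma\sqrt{\dmax L/n}$. Since
$\E\xi_i^{2p}\le p!\,(C\sigma^2)^p$, Bernstein's inequality gives
$|\bar\sigma/\sigma-1|\lesssim\sqrt{mL/n}\le\en$ with probability at least
$1-2\dmax^{-3m}$.

Let $\epsilon=\en+C_1\sqrt{\dmax L/n}+\es$, which we may assume is below a small
constant. On the event just described, $\wh W=\theta'W$ with
$|\theta'-1|\lesssim\epsilon$. Step 3 of the preceding proof gives
$\dK(W)\lesssim\epsilon$, and Lemma~\ref{lem:smooth} finishes the proof.\qed

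\subsection{Proof of Corollary~\ref{cor:MX}}

Since $C_1\ge1$, the assumed sample size implies \eqref{eq:n}. Also
$C_1^2+mq\le2^mC_1^2q$, so
\[
\es\le\gamma m^2(2\mu)^{3m/2}\sqrt{r^*}\,C_1^2q\,\frac{s\sqrt{\dmax}\,L}{\lam}
=\mathsf B.
\]
The first term of \eqref{eq:MX2} equals
$C_1L\sqrt{m2^{m-1}/\rmax}\;\en$, so it is at least $\en$ when
$C_1L\ge\sqrt{\rmax}$. Because $q\ge\rmax$, it is also at least
$C_1\sqrt{\dmax L/n}\ge C_1^2\dmax L/n$. The first term of \eqref{eq:MX3} dominates
both $\en$ and $C_1\sqrt{\dmax L/n}$ up to an absolute constant. Now apply
Theorems~\ref{thm:main} and~\ref{thm:stud}.\qed

\subsection{Proof of Proposition~\ref{prop:example}}

Split $\{1,\dots,d\}$ into $r$ consecutive blocks of equal size, and let the
columns of $U$ be their normalized indicators. Take $\cT^0=\cT=\lam UU^\top$, and
let the $\xi_i$ be uniform random signs. Let $\cI$ be the indicator of the first
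$d/r$ entries of the first row. Then $\cI UU^\top=\cI$, so $\PT\cI=\cI$.

The tensor $\cZ$ is bounded and does not depend on $\lam$. Moreover $\cD=0$ and
$S_j^\perp V_j=0$. Hence (b)--(d) hold surely, with a $\tau$ that does not depend
on $\lam$. By Proposition~\ref{prop:lin}, as $\lam\to\infty$, $W$ converges
uniformly to
\[
X=\frac{N}{\sqrt v},\qquad N=\sum_i\xi_i\ip{\cI}{\cX_i},\qquad
v=\operatorname{Var}N=\frac{n}{rd}\ge1.
\]
By Chebyshev's inequality, the integer $N$ lies in $[-2\sqrt v,2\sqrt v]$ with
probability at least $3/4$. This interval contains at most $5\sqrt v$ integers, so
$X$ has an atom of mass at least $3/(20\sqrt v)$. As $\Phi$ is continuous,
$\dK(X)\ge3/(40\sqrt v)$. Lemma~\ref{lem:smooth} gives
$\dK(X)\le\liminf\dK(W)$.\qed

\section{Technical Tools}

\begin{Lemma}[Two classical inequalities]\label{lem:tools}
Let $\zeta_1,\dots,\zeta_n$ be i.i.d.\ real random variables, and put
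$\Sigma=\sum_i(\zeta_i-\E\zeta_i)$.
\begin{enumerate}
\item[\rm(i)] {\rm(Bernstein; \citealp[Theorem~2.10]{BLM}.)} If
$\E|\zeta_1|^p\le\frac{p!}{2}vc^{p-2}$ for all integers $p\ge2$, then for all
$t>0$,
\[
\bbP\big(|\Sigma|>\sqrt{2nvt}+ct\big)\le2e^{-t}.
\]
\item[\rm(ii)] {\rm(Berry--Esseen; \citealp[Section~XVI.5]{Feller}.)} If
$\operatorname{Var}\zeta_1=v>0$, then
\[
\dK\big(\Sigma/\sqrt{nv}\big)\le
\frac{3\,\E|\zeta_1-\E\zeta_1|^3}{v^{3/2}\sqrt n}.
\]
\end{enumerate}
\end{Lemma}

\begin{Lemma}[Small shifts and rescalings]\label{lem:smooth}
Suppose that, with probability at least $1-p$, we have $X'=\theta X+\rho$ with
$|\theta-1|\le\epsilon$ and $|\rho|\le\epsilon$. Here $\theta$ and $\rho$ may be
random and may depend on $X$. Then $\dK(X')\le\dK(X)+p+C\epsilon$.
\end{Lemma}

\begin{proof}
We may assume $\epsilon\le1/4$. Put $t_\pm=t\pm2\epsilon(1+|t|)$. On the given
event, $(t-\rho)/\theta\in[t_-,t_+]$, so
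\[
\bbP(X\le t_-)-p\le\bbP(X'\le t)\le\bbP(X\le t_+)+p.
\]
Every $x\in[t_-,t_+]$ satisfies $1+|t|\le2(1+|x|)$. Therefore
$\Phi(t_+)-\Phi(t_-)\le8\epsilon\sup_x(1+|x|)\Phi'(x)\lesssim\epsilon$.
\end{proof}

\end{document}
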